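\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=.8in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Env}{\mathcal{E}}

\begin{document}

\title{Exact Bayesian adaptation in all $L_r$-norms\\ using a single random series prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Finite random series priors are known to adapt to unknown smoothness, usually in the Hellinger distance and at the price of a logarithmic factor. We construct a finite random wavelet series whose posterior contracts at the exact minimax rate in every $L_r$-norm, $1\le r\le\infty$, simultaneously, over every Besov ball $B^\alpha_{pq}$ with $\alpha>d/p$. The dense, sparse and boundary cases are all included, as is every H\"older exponent $\alpha>0$. The prior does not depend on the sample size, the smoothness, the radius of the ball or the loss. It is defined through the ternary digits of the coefficients. We prove one general theorem and apply it to density estimation and to Gaussian, binary and Poisson regression with fixed or random covariates. The proof uses no tests. It compares a posterior draw and the true function as approximate local maximizers of the likelihood. For the Hellinger distance, we also remove the logarithmic factor for an arbitrary basis.

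\section{Introduction}

A finite random series prior expands an unknown function in a basis and treats both the number of terms and the coefficients as random. \citet{SG} gave a general theory of such priors. For an $\alpha$-smooth function of one variable, their main theorem yields the posterior contraction rate
\[
n^{-\alpha/(2\alpha+1)}(\log n)^{\alpha/(2\alpha+1)+(1-t_2)/2}
\]
in the root average squared Hellinger distance, where $t_2\in[0,1]$ describes the tail of the prior on the number of terms. They asked whether the logarithmic factor can be removed. For the usual priors with independent coefficients it is not an artifact of the proof \citep{AGR}, so the prior has to be changed.

Several priors are now known to give exact rates in the Hellinger or the $L_2$-distance. The block prior of \citet{GZ} does so over Sobolev balls, although in density estimation and regression it is truncated according to a known bound on the radius. \citet{HRS} and \citet{GVZ} obtained exact $L_2$-rates in the white noise model, the latter over general Besov balls. \citet{NP} recently treated sufficiently smooth conditional densities, using a prior that depends on $n$.

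Stronger norms are harder, and their study began with \citet{GN11} and \citet{Ca}. Spike-and-slab priors adapt exactly in the supremum norm in white noise \citep{HRS} and in Gaussian regression \citep{YRR}. In density estimation, \citet{CM} covered H\"older exponents $\alpha\le1$ with P\'olya trees. \citet{Na} covered $\alpha>1/2$ with log-density priors and lost a factor $\log n$ for $\alpha\le1/2$. Exactness in one norm does not carry over to another: of the two spike-and-slab priors of \citet{HRS}, one is exact for $L_2$ and the other for $L_\infty$. The widest range of losses and classes so far is that of \citet{ACE}, who treat $L_r$-losses over Besov balls in white noise, up to logarithmic factors. Simultaneous exactness is delicate even outside the Bayesian framework. \citet{SH} achieved it in white noise over H\"older balls by truncating large empirical coefficients, and left open the extension to all losses over more general classes.

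This paper has two results. Theorem~\ref{t1} removes the logarithmic factor from the theorem of \citet{SG} for any basis. It is a short consequence of known techniques. Our main result, Theorem~\ref{t2}, shows that one fixed prior attains the exact minimax rate in all $L_r$-norms at once, over all Besov balls with $\alpha>d/p$, in a general class of models. Theorem~\ref{t3} confirms that every power of $\log n$ in these rates is necessary. To our knowledge, no prior was previously known to be exact in both $L_2$ and $L_\infty$, even for H\"older balls in white noise.

Several ingredients are borrowed. The treatment of countable priors follows \citet{BC} and \citet{Wa}, and priors on nets appear in \citet{GGV} and \citet{GLV}. Penalties of the form $k\log(N/k)$ come from \citet{BM01}, and their Bayesian use from \citet{CV}. Comparing the posterior mass of a set with that of a translate is in the spirit of \citet{HRS}. Deducing many rates from a bound on the errors and a shrinkage property is the strategy of \citet{DJKP95}. The new elements are the digit prior and a good-$\lambda$ inequality, in the sense of \citet{BG}, which establishes the shrinkage property for posterior draws.

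Our priors are discrete, and we make no claim about posterior computation. Theorem~\ref{t2} is restricted to isotropic smoothness and to models without nuisance parameters. In regression it also needs a Dini continuous design density. Anisotropic classes and rough designs are covered only in the Hellinger or the $L_2$-distance.

Section~\ref{s2} contains the general theorems. Sections~\ref{s3} and~\ref{s4} apply them to density estimation and regression. The Appendix establishes the properties of ternary expansions that we use.

\section{General results}\label{s2}

\subsection{Notations}

We observe $X=(X_1,\ldots,X_n)$, where the $X_i$ are independent with densities $f_{i,w}$. The log-likelihood is $\ell_n(w)$, the true function is $w_0$, and $\E_0$ denotes expectation under $w_0$. Put $d_H^2(f,g)=\int(\sqrt f-\sqrt g)^2$, $K(f,g)=\int f\log(f/g)$, $V(f,g)=\int f\log^2(f/g)$ and
\[
\rho_n^2(w,w_0)=n^{-1}\sum_{i=1}^n d_H^2(f_{i,w},f_{i,w_0}).
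\]
We write $\|\cdot\|_r$ for both the $\ell_r$-norm and the Lebesgue $L_r$-norm, and $\|\cdot\|_{r,\mu}$ for the $L_r(\mu)$-norm. The symbol $\lesssim$ denotes inequality up to a constant. Constants may depend on the model, the basis, the prior and the smoothness class. They depend on the index $r$ of the loss only when we write $\lesssim_r$.

For a vector $x\in\mathbb R^N$ and a real number $s>0$, let $x^*(s)$ be the $\lceil s\rceil$-th largest of the $|x_i|$, with $x^*(s)=0$ for $s>N$. Then $(x+y)^*(s)\le x^*(s/2)+y^*(s/2)$.

\subsection{Arbitrary bases}

Let $\|\cdot\|$ be the $L_2$- or the $L_\infty$-norm. The following is the Kullback--Leibler condition of \citet{SG}.
\begin{enumerate}
\item[(A1)] If $\|w-w_0\|$ is sufficiently small, then $n^{-1}\sum_iK(f_{i,w_0},f_{i,w})$ and $n^{-1}\sum_iV(f_{i,w_0},f_{i,w})$ are $\lesssim\|w-w_0\|^2$.
\end{enumerate}

\begin{lemma}\label{l1}
Let $x\mapsto w_x$ be defined on a countable set, and let $\Pi(x)\propto e^{-P(x)}$, where $P\ge0$ and $\sum_xe^{-P(x)/3}<\infty$. Assume (A1), $\epsilon_n\to0$ and $n\epsilon_n^2\to\infty$. Suppose that some $x_n$ satisfies $\|w_{x_n}-w_0\|\lesssim\epsilon_n$ and $P(x_n)\lesssim n\epsilon_n^2$. Then for a sufficiently large $M$,
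\[
\E_0\Pi\{n\rho_n^2(w_x,w_0)+P(x)>Mn\epsilon_n^2\mid X\}\to0 .
\]
\end{lemma}

\begin{proof}
By (A1) and Chebyshev's inequality, $\ell_n(w_{x_n})-\ell_n(w_0)-P(x_n)\ge-2Cn\epsilon_n^2$ with probability tending to one, for some constant $C$. On this event,
\[
\Pi(x\mid X)\le\Pi(x\mid X)^{1/2}\le\exp\{Cn\epsilon_n^2-P(x)/2+(\ell_n(w_x)-\ell_n(w_0))/2\}.
\]
The right side has expectation at most $\exp\{Cn\epsilon_n^2-P(x)/2-n\rho_n^2(w_x,w_0)/2\}$. The sum of these bounds over the set in question is at most $e^{(C-M/6)n\epsilon_n^2}\sum_xe^{-P(x)/3}$.
\end{proof}

\begin{theorem}\label{t1}
Let $\{E_\kappa\}$ be a countable family of finite-dimensional spaces of functions such that $\sum_\kappa e^{-\dim E_\kappa}<\infty$. There is a finite random series prior, depending only on this family and on $\|\cdot\|$, with the following property. Suppose that (A1) holds, that $\|w_0\|<\infty$, and that for some $\beta>0$ and every $J\ge1$ there is a $\kappa$ with
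\[
\dim E_\kappa\lesssim J,\qquad \inf_{w\in E_\kappa}\|w-w_0\|\lesssim J^{-\beta}.
\]
Then the posterior contracts at $w_0$ at the rate $n^{-\beta/(2\beta+1)}$ with respect to $\rho_n$.
\end{theorem}

\begin{proof}
For each pair $\kappa,\kappa'$, put $D=\dim E_\kappa+\dim E_{\kappa'}$ and fix a $1/2$-net of the unit ball of $E_\kappa+E_{\kappa'}$ with at most $5^D$ points. For each point $g$ of the net and each $m\in\mathbb Z$, introduce an atom with value $2^{-m}g$ and cost $3D+2\log(2+|m|)+c_0$. Choose $c_0\ge0$ so that the sum of $e^{-\mathrm{cost}}$ over all atoms is at most $1/2$. For a finite sequence $x$ of atoms, let $w_x$ be the sum of their values and $P(x)$ three times their total cost. Then $\sum_xe^{-P(x)/3}\le2$. The prior $\Pi\propto e^{-P}$ is a sum of a geometric number of i.i.d.\ atoms.

Let $2^{j^*}\asymp n^{1/(2\beta+1)}$ and $\epsilon_n=2^{-\beta j^*}$. Take approximations $g_j$ of $w_0$ corresponding to $J=2^j$, and put $g_{-1}=0$. The difference $g_j-g_{j-1}$ has norm $\lesssim2^{-j\beta}$ and lies in a sum $E_\kappa+E_{\kappa'}$ with $D\lesssim2^j$. An element of this sum with norm at most $2^{-m}$ is within $2^{-m-1}$ of an atom. Applying this repeatedly to the residual, we approximate $g_j-g_{j-1}$ within $\epsilon_n2^{j-j^*}$ by $O(1+j^*-j)$ atoms, each of cost $O(2^j+\log\log n)$. Summing over $0\le j\le j^*$ gives error $O(\epsilon_n)$ and cost $O(2^{j^*})=O(n\epsilon_n^2)$. Now apply Lemma~\ref{l1}.
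\end{proof}

\begin{example}
For Fourier series, polynomials, B-splines and wavelets in one variable, the approximation condition holds with $\beta=\alpha$ in the usual range of $\alpha$. For tensor-product B-splines in $d$ variables, let $\kappa$ list the dimensions in the $d$ directions. The condition then holds on anisotropic H\"older classes with $\beta=(\sum_k\alpha_k^{-1})^{-1}$. The approximation results are collected in \citet{SG}.
\end{example}

\subsection{Main results}

Let $\Omega$ be $[0,1]^d$ or the $d$-dimensional torus. Let $\{\psi_\lambda:\lambda\in\Lambda_j,\ j\ge0\}$ be an orthonormal system in $L_2(\Omega)$ with $N_j=|\Lambda_j|\asymp2^{jd}$. For $\lambda\in\Lambda_j$ put $\omega_\lambda(z)=(1+2^j|z-z_\lambda|)^{-d-1}$, where the points $z_\lambda\in\Omega$ are such that
\begin{equation}\label{basis}
\sum_{\lambda\in\Lambda_j}\omega_\lambda\lesssim1,\qquad
|\psi_\lambda|+2^{-j}|\nabla\psi_\lambda|\lesssim2^{jd/2}\omega_\lambda^2,\qquad
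\int\psi_\lambda=0\ \text{ if }j\ge1 .
\end{equation}
For an array $\theta=(\theta_\lambda)$, write $w_\theta=\sum_\lambda\theta_\lambda\psi_\lambda$ and $\theta_j=(\theta_\lambda)_{\lambda\in\Lambda_j}$. We assume that $w_0=w_{\theta_0}$ belongs to the Besov ball
\[
B^\alpha_{pq}(H)=\big\{w_\theta:\big\|\big(2^{j(\alpha+d/2-d/p)}\|\theta_j\|_p\big)_{j\ge0}\big\|_q\le H\big\},\qquad 1\le p,q\le\infty,\quad\alpha>d/p .
\]
By \eqref{basis}, its members are uniformly bounded and uniformly H\"older continuous.

Smooth wavelets on the cube \citep{CDV} satisfy \eqref{basis}, with the coarsest space taken as level $0$. They give the classical Besov spaces for $\alpha$ below their regularity. Periodized Meyer wavelets also satisfy \eqref{basis}, and give the classical periodic spaces for all $\alpha$; see \citet[Chapter 4]{GN16}.

We now define the prior. Let $\Theta$ be the countable group of arrays with finitely many nonzero entries, each an integer multiple of a power of $1/3$. Every entry has a unique finite expansion $\sum_{m\in\mathbb Z}\varsigma_m3^{-m}$ with digits $\varsigma_m\in\{-1,0,1\}$. The digits after the $m$-th contribute less than $3^{-m}/2$ in absolute value. Let $k_{jm}(\theta)$ be the number of $\lambda\in\Lambda_j$ for which the $m$-th digit of $\theta_\lambda$ is nonzero. For $1\le k\le N_j$ put
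\[
\varphi_j(k)=2k\log(e^2N_j/k),\qquad c_{jm}(k)=\varphi_j(k)+2\log(2+|m|),
\]
and let $\varphi_j(0)=c_{jm}(0)=0$. These functions of $k$ are increasing and concave. Define
\[
L(\theta)=\sum_{j,m}c_{jm}(k_{jm}(\theta)),\qquad\|\theta\|_*=\sup_j2^{jd/2+\sqrt j}\|\theta_j\|_\infty .
\]
Fix $A\ge27$. The \emph{digit prior} is the law of $w_\theta$ when
\begin{equation}\label{prior}
\Pi(\theta)\propto\exp\{-AL(\theta)-e^{\|\theta\|_*}\},\qquad\theta\in\Theta .
\end{equation}
It is proper by Lemma~\ref{l2}(a) in the Appendix.

\begin{remark}
The prior has a simple hierarchical description. Independently for each $(j,m)$, draw $k$ with probability proportional to $\binom{N_j}{k}2^ke^{-Ac_{jm}(k)}$. Choose $k$ coefficients of level $j$ at random and add $\pm3^{-m}$ to each, with random signs. Almost surely only finitely many terms are added. Accept the result with probability $\exp(-e^{\|\theta\|_*})$.
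\end{remark}

We need two more conditions on the model. Fix $a>0$, and let $J'$ be the largest integer with $2^{J'd}\le n/\log^an$. Let $\mathcal Q_n$ be the partition of $\Omega$ into dyadic cubes of side $2^{-J'}$. A \emph{Dini modulus} is an increasing concave function $\varpi$ with $\varpi(0)=0$ and $\sum_{j\ge0}\varpi(2^{-j})<\infty$. Put
\[
\Delta_n(u,h)=\ell_n(w_0+u+h)-\ell_n(w_0+u)-\ell_n(w_0+h)+\ell_n(w_0).
\]
\begin{enumerate}
\item[(A2)] There is a nonrandom probability measure $G_n$ with $G_n(Q)\asymp|Q|$ for $Q\in\mathcal Q_n$, such that for all $\theta\in\Theta$,
\[
\|w_\theta-w_0\|_{2,G_n}\lesssim(1+\|w_\theta-w_0\|_\infty)\,\rho_n(w_\theta,w_0).
\]
\item[(A3)] There is a function $I\asymp1$ on $\Omega$ with $|I(z)-I(z')|\le\varpi(|z-z'|)$ for a Dini modulus $\varpi$, such that the following holds with probability tending to one. There are a signed measure $\nu_n$ and a measure $\mu_n\ge|\nu_n|$ with
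\[
\mu_n(Q)\lesssim|Q|,\qquad\Big|\nu_n(Q)-\int_QI\Big|\lesssim\frac{|Q|}{\log^2n},\qquad Q\in\mathcal Q_n,
\]
and for all continuous $u,h$ with $\|u\|_\infty,\|h\|_\infty\le\delta\le1$,
\[
\Big|\frac{\Delta_n(u,h)}n+\int uh\,d\nu_n\Big|\lesssim\delta\int|uh|\,d\mu_n+\|u\|_1\Big(\Big|\int hI\Big|+\delta\|h\|_1\Big).
\]
\end{enumerate}
Condition (A3) says that the observed information acts locally, with density close to $I$. Its last term allows for the normalizing constant in density estimation. Concavity of the log-likelihood is not assumed.

Put $\epsilon_n=n^{-\alpha/(2\alpha+d)}$ and $r^*=p(2\alpha+d)/d$. The rates are
\begin{equation}\label{rates}
\epsilon_{n,r}=\begin{cases}
n^{-\alpha/(2\alpha+d)},&r<r^*,\\[2pt]
(\log n/n)^{\alpha/(2\alpha+d)}(\log n)^{(1-p/q)_+/r},&r=r^*<\infty,\\[2pt]
(\log n/n)^{(\alpha-d/p+d/r)/(2\alpha-2d/p+d)},&r>r^*\text{ or }r=\infty .
\end{cases}
\end{equation}
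For H\"older balls ($p=q=\infty$) they equal $n^{-\alpha/(2\alpha+d)}$ when $r<\infty$ and $(\log n/n)^{\alpha/(2\alpha+d)}$ when $r=\infty$.

\begin{theorem}\label{t2}
Let $\Pi$ be the digit prior, and let $1\le p,q\le\infty$, $\alpha>d/p$ and $H>0$. Suppose that (A1), with the supremum norm, (A2) and (A3) hold uniformly over $w_0\in B^\alpha_{pq}(H)$. Then there are constants $M_r$ such that
\[
\sup_{w_0\in B^\alpha_{pq}(H)}\E_0\Pi\big\{\|w-w_0\|_r>M_r\epsilon_{n,r}\ \text{for some }r\in[1,\infty]\bigm|X\big\}\to0 .
\]
\end{theorem}

\begin{proof}
Throughout, $n$ is large and we work on the event in (A3). Put
\[
J=J'-\lceil2\log_2\log n\rceil,\qquad t=\sqrt{\log n},\qquad\bar\mu=\text{Lebesgue measure}+G_n+\mu_n .
\]
Thus $2^{J-J'}\le\log^{-2}n$, and $n2^{-Jd}$ is bounded by a power of $\log n$. For arrays $x,y$, write $\ell(x)=\ell_n(w_x)$ and $\Delta(x,y)=\Delta_n(w_x,w_y)$. Subscripts such as $x_j$ and $x_{>J}$ denote restriction to the indicated levels. Define the envelope
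\[
\Env x=\sum_j2^{jd/2}\sum_{\lambda\in\Lambda_j}|x_\lambda|\omega_\lambda ,
\]
so that $|w_x|\lesssim\Env x$. Let $u=\theta-\theta_0$, $U=\Env u$ and $U_{>i}=\Env u_{>i}$. We shall bound $\|U\|_{r,\bar\mu}$.

For $j\le J'$, each $\omega_\lambda$ with $\lambda\in\Lambda_j$ varies by a bounded factor on every $Q\in\mathcal Q_n$. For $j>J'$, it is dominated by the function of the same form with $2^{J'}$ in place of $2^j$. Since $\bar\mu(Q)\lesssim|Q|$, this gives the first of the following bounds. The other two follow from it by \eqref{basis} and Jensen's inequality:
\begin{gather}
\int\omega_\lambda\,d\bar\mu\lesssim2^{-(j\wedge J')d},\qquad
\|\Env x_j\|_{r,\bar\mu}\lesssim2^{jd/2-(j\wedge J')d/r}\|x_j\|_r,\label{syn}\\
\Big\|\Big(2^{jd/2}\int F\omega_\lambda\,d\bar\mu\Big)_{\lambda\in\Lambda_j}\Big\|_r\lesssim2^{-jd(1/2-1/r)}\|F\|_{r,\bar\mu},\qquad j\le J .\label{ana}
\end{gather}
Suppose that $x$ is supported on levels $j\le J$. By \eqref{basis}, the oscillation of $w_x$ on each $Q\in\mathcal Q_n$ is $\lesssim(\log n)^{-2}\inf_Q\Env x$. Also $\|\Env x\|_2\lesssim\sqrt J\|x\|_2$ and $G_n(Q)\gtrsim|Q|$. Hence $\|x\|_2\lesssim\|w_x\|_{2,G_n}+\sqrt J(\log n)^{-2}\|x\|_2$, and so
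\begin{equation}\label{equiv}
\|x\|_2\lesssim\|w_x\|_{2,G_n}.
\end{equation}

\emph{Step 1: uniform consistency.} Apply Lemma~\ref{l1} with $P(\theta)=AL(\theta)+e^{\|\theta\|_*}$, using Lemma~\ref{l2}(a) and (c). We may then restrict attention to $\theta$ with $\rho_n(w_\theta,w_0)\lesssim\epsilon_n$ and $\|\theta\|_*\le\log n$. Since $\|\theta_0\|_*\lesssim1$,
\[
\|U\|_\infty\lesssim\log n,\qquad\|U_{>i}\|_\infty\lesssim\log n\sum_{j>i}2^{-\sqrt j}\lesssim2^{-\sqrt i/2}\log n .
\]
By (A2) and \eqref{equiv}, $\|u_{\le J}\|_2\lesssim\epsilon_n\log n+\|U_{>J}\|_\infty\lesssim2^{-\sqrt J/2}\log n$. Taking $i=\lfloor\sqrt J/(2d)\rfloor$, we obtain
\begin{equation}\label{cons}
\|U\|_\infty\lesssim2^{id/2}\|u_{\le J}\|_2+2^{-\sqrt i/2}\log n=o(\log^{-3}n).
\end{equation}
A second use of (A2) gives
\begin{equation}\label{l2rate}
\|w_u\|_{2,G_n}\lesssim\epsilon_n .
\end{equation}

\emph{Step 2: local optimality.} Likelihood ratios have expectation at most one, and $\sum_{h\in\Theta}e^{-L(h)}<\infty$. By Markov's inequality, with probability $1-O(e^{-t})$,
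\begin{equation}\label{truth}
\ell(\theta_0+h)-\ell(\theta_0)\le L(h)+t\qquad\text{for all }h\in\Theta .
\end{equation}
The posterior has a similar property. For any data and any fixed $h\in\Theta$, the set of $\theta$ with
\[
\Pi(\theta\mid X)<e^{-L(h)-t}\,\Pi(\theta-h\mid X)
\]
has posterior mass at most $e^{-L(h)-t}$, as we see by summing this inequality over the set. We discard all these sets, whose total posterior mass is $O(e^{-t})$.

Call $h\in\Theta$ \emph{admissible} if $|\theta_\lambda-h_\lambda|\le|\theta_\lambda|\vee|\theta_{0\lambda}|$ for all $\lambda$. In that case $e^{\|\theta-h\|_*}-e^{\|\theta\|_*}\le e^{\|\theta_0\|_*}\le t$. So for every admissible $h$,
\begin{equation}\label{post}
\ell(\theta)-\ell(\theta-h)\ge A\{L(\theta)-L(\theta-h)\}-L(h)-2t .
\end{equation}
The rest of the proof is deterministic. We repeatedly subtract \eqref{truth} from \eqref{post}, using the identity
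\[
\{\ell(\theta)-\ell(\theta-h)\}-\{\ell(\theta_0+h)-\ell(\theta_0)\}=\Delta(u-h,h).
\]

\emph{Step 3: the levels above $J$ vanish.} The array $h=\theta_{>J}$ is admissible, and $L(\theta)-L(\theta-h)=L(h)$. Hence $\Delta(u-h,h)\ge(A-2)L(h)-3t$. The functions $w_h$ and $w_{u-h}$ are uniformly small by Step 1, and $h$ has at most $L(h)$ nonzero entries. So (A3) and \eqref{syn} give
\[
|\Delta(u-h,h)|\lesssim n\int|w_h|\,d\bar\mu\lesssim L(h)\,n2^{-Jd}\,2^{-\sqrt J}\log n=o(1)L(h).
\]
Thus $L(h)\le t$. A nonzero $h$ would have $L(h)\ge\varphi_j(1)\ge\log n$ for some $j>J$. Therefore $\theta_{>J}=0$.

It follows from \eqref{syn} that for $r\ge p$,
\begin{equation}\label{tail}
\|U_{>J}\|_{r,\bar\mu}\lesssim2^{-J(\alpha-d/p+d/r)}\lesssim_r\epsilon_{n,r}/\log n .
\end{equation}
The last inequality holds because $\epsilon_{n,r}\ge n^{-(\alpha-d/p+d/r)/(2\alpha-2d/p+d)}$ and $2\alpha-2d/p+d>d$. For $r=p\vee2$ the middle term of \eqref{tail} is $O(\epsilon_n)$. Together with \eqref{equiv} and \eqref{l2rate}, this yields
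\begin{equation}\label{low}
\|u_{\le J}\|_2\lesssim\epsilon_n .
\end{equation}

\emph{Step 4: approximate diagonalization.} For $1\le j\le J$ and $\lambda\in\Lambda_j$, put $I_\lambda=I(z_\lambda)$, $\delta_j=\varpi(2^{-j})+\log^{-2}n$ and
\[
R_\lambda=n^{-1}+C2^{jd/2}\int\{\delta_j(U+\|U\|_1)+U_{>J}\}\,\omega_\lambda\,d\bar\mu ,
\]
where $C$ is a large constant. Let $h$ be supported on $\Lambda_j$, and let $|x|,|h|\le4|u|$ entrywise. We claim that
\begin{equation}\label{lin}
\Big|n^{-1}\Delta(x,h)+\sum_{\lambda\in\Lambda_j}I_\lambda x_\lambda h_\lambda\Big|\le\sum_{\lambda\in\Lambda_j}I_\lambda|h_\lambda|R_\lambda .
\end{equation}

Concavity of $\varpi$ gives $\varpi(|z-z_\lambda|)\le\varpi(2^{-j})(1+2^j|z-z_\lambda|)$. Hence by \eqref{basis},
\begin{equation}\label{dini}
|(I-I_\lambda)\psi_\lambda|\lesssim\varpi(2^{-j})2^{jd/2}\omega_\lambda .
\end{equation}
By \eqref{cons}, we may apply (A3) with $\delta=\log^{-2}n$. Since $\int\psi_\lambda I=\int\psi_\lambda(I-I_\lambda)$, its error terms are $\lesssim\sum_\lambda|h_\lambda|\delta_j2^{jd/2}\int(U+\|U\|_1)\omega_\lambda\,d\bar\mu$.

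It remains to compare $\int w_x\psi_\lambda\,d\nu_n$ with $I_\lambda x_\lambda$. The levels of $x$ above $J$ contribute $\lesssim2^{jd/2}\int U_{>J}\omega_\lambda\,d\bar\mu$. Let $g=w_{x_{\le J}}\psi_\lambda$. On each $Q\in\mathcal Q_n$ we have $\sup_Q|g|\lesssim2^{jd/2}\inf_QU\omega_\lambda$, and the oscillation of $g$ obeys the same bound multiplied by $2^{J-J'}$. The bounds on $\mu_n(Q)$ and $\nu_n(Q)$ therefore give
\[
\Big|\int g\,d\nu_n-\int gI\Big|\lesssim(\log n)^{-2}\,2^{jd/2}\int U\omega_\lambda .
\]
Finally, $\int g=x_\lambda$ by orthonormality, so \eqref{dini} gives $|\int gI-I_\lambda x_\lambda|\lesssim\varpi(2^{-j})2^{jd/2}\int U\omega_\lambda$. As $I_\lambda\gtrsim1$, this proves \eqref{lin}.

For later use, \eqref{ana} shows that
\begin{equation}\label{R}
2^{jd(1/2-1/r)}\|R_j\|_r\lesssim\delta_j\|U\|_{r,\bar\mu}+\|U_{>J}\|_{r,\bar\mu}+2^{jd/2}/n .
\end{equation}

\emph{Step 5: a bound on the ordered errors.} Let $j_0\ge1$ be a constant so large that $|\theta_{0\lambda}|<1/4$ on all levels $j\ge j_0$. By \eqref{cons}, $|\theta_\lambda|<1/2$ on these levels. We shall enlarge $j_0$ in Step 8, and the implied constants below do not depend on it.

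Fix $j_0\le j\le J$. For $\lambda\in\Lambda_j$, let $\tilde u_\lambda=|u_\lambda|$ if $|u_\lambda|\ge4R_\lambda$, and $\tilde u_\lambda=0$ otherwise. Suppose that $\tilde u^*(k)>0$ for an integer $k$. Choose $b=3^{-m}$ with $2b\le\tilde u^*(k)<6b$. Since $R_\lambda\ge1/n$, we have $1\le m\lesssim\log n$. Let $T$ index the $k$ largest entries of $\tilde u$, and put $h_\lambda=b\,\mathrm{sign}(u_\lambda)$ on $T$ and $h_\lambda=0$ elsewhere.

Each $\theta_\lambda-h_\lambda$ lies between $\theta_\lambda$ and $\theta_{0\lambda}$. So $h$ is admissible, and $L(\theta-h)\le L(\theta)+L(h)$ by Lemma~\ref{l2}(b). From \eqref{truth}, \eqref{post} and \eqref{lin},
\[
(A+2)L(h)+3t\ge-\Delta(u-h,h)\ge n\sum_{\lambda\in T}I_\lambda b(|u_\lambda|-b-R_\lambda)\gtrsim nkb^2 .
\]
As $L(h)\le\varphi_j(k)+t$, we conclude that
\begin{equation}\label{dantzig}
\tilde u^*(k)\lesssim n^{-1/2}\{\log(e^2N_j/k)+t/k\}^{1/2},\qquad1\le k\le N_j .
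\end{equation}

\emph{Step 6: a good-$\lambda$ inequality.} Let $j_1=\lceil5t\rceil$ and fix $j_1\le j\le J$, so that $\varphi_j(1)>6t$. For $\lambda\in\Lambda_j$, put $y_\lambda=|\theta_{0\lambda}|+R_\lambda$. Let $\bar\theta_\lambda=3^{-m}$ if the leading nonzero digit of $\theta_\lambda$ is the $m$-th, and $\bar\theta_\lambda=0$ if $\theta_\lambda=0$. Then $\bar\theta_\lambda/2\le|\theta_\lambda|\le3\bar\theta_\lambda/2$. Let $D(b)=\#\{\lambda\in\Lambda_j:\bar\theta_\lambda\ge b\}$. We claim that for every $b=3^{-m}$,
\begin{equation}\label{good}
D(b)\le2D(3b)+2\#\{\lambda\in\Lambda_j:y_\lambda>b/18\}.
\end{equation}

Let $T=\{\lambda\in\Lambda_j:\bar\theta_\lambda=b,\ y_\lambda\le b/18\}$ and $k=|T|$. It suffices to show that $k\le D(b)/2$. Suppose not. Then $T$ is nonempty, so $0\le m\lesssim\log n$. For $\lambda\in T$, let $h_\lambda$ be the part of $\theta_\lambda$ formed by its $m$-th and $(m+1)$-th digits, and let $h_\lambda=0$ elsewhere. On $T$,
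\[
2b/3\le|h_\lambda|\le4b/3,\qquad|\theta_\lambda-h_\lambda|<b/6,\qquad|u_\lambda|\ge4b/9 .
\]
In particular $h$ is admissible and $|h|\le3|u|$.

Subtracting $h$ erases digits and creates none. Write $k'=k_{jm}(\theta)$, so that $k\le k'\le D(b)<2k$. By concavity,
\[
L(\theta)-L(\theta-h)\ge\varphi_j(k')-\varphi_j(k'-k)\ge2k\log(eN_j/k')\ge\varphi_j(k)/3 .
\]
Both $L(h)$ and $L(h/3)$ are at most $2\varphi_j(k)+4\log(4+m)$, so $L(h)+3L(h/3)\le8\varphi_j(k)+t$. Now subtract from \eqref{post} three times the inequality \eqref{truth} for $h/3$. This gives
\[
\sum_{i=1}^3\Delta(u-ih/3,\,h/3)\ge(A/3-8)\varphi_j(k)-6t>0 .
\]
By \eqref{lin}, the left side is at most
\[
n\sum_{\lambda\in T}I_\lambda|h_\lambda|\big\{R_\lambda-\mathrm{sign}(h_\lambda)(u_\lambda-2h_\lambda/3)\big\}.
\]
Since $u_\lambda-2h_\lambda/3=h_\lambda/3+(\theta_\lambda-h_\lambda)-\theta_{0\lambda}$, the expression in braces is at most $y_\lambda+b/6-2b/9\le0$. This contradiction proves \eqref{good}.

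\emph{Step 7: shrinkage.} Keep $j_1\le j\le J$. If $b=\bar\theta^*(s)>0$, then $D(b)\ge s$. By \eqref{good}, either $D(3b)\ge2s/5$ or $\#\{y_\lambda>b/18\}\ge s/10$. Hence
\[
\bar\theta^*(s)\le\tfrac13\bar\theta^*(2s/5)+18y^*(s/10),\qquad s>0 .
\]
Define $\mathcal Mx(s)=\sum_{i\ge0}3^{-i}x^*((2/5)^is/40)$. Iterating the last display and using $u_j^*(s)\le\theta_j^*(s/2)+\theta_{0j}^*(s/2)$, we obtain
\[
u_j^*(s)\lesssim\mathcal M\theta_{0j}(s)+\mathcal MR_j(s).
\]
The function $\mathcal Mx$ is nonincreasing. For every $r\in[1,\infty]$, its $L_r(0,\infty)$-norm is at most $\sum_i3^{-i}\,40\,(5/2)^i\|x\|_r=240\|x\|_r$.

On these levels $t\le\varphi_j(k)$, so the term $t/k$ in \eqref{dantzig} can be dropped. Since $|u_j|\le\tilde u+4R_j$, the two bounds combine to
\[
u_j^*(k)\lesssim\min\Big\{\sqrt{n^{-1}\log(e^2N_j/k)},\ \mathcal M\theta_{0j}(k)\Big\}+\mathcal MR_j(k),\qquad1\le k\le N_j .
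\]
Undoing the rearrangement gives nonnegative vectors $v_j,e_j$ with $|u_j|\le v_j+e_j$ and, for all $r\in[1,\infty]$,
\begin{equation}\label{dec}
v_j^*(k)\lesssim\sqrt{n^{-1}\log(e^2N_j/k)},\qquad\|v_j\|_r\lesssim\|\theta_{0j}\|_r,\qquad\|e_j\|_r\lesssim\|R_j\|_r .
\end{equation}

\emph{Step 8: summation over the levels.} We may assume $r\ge p$. Indeed, if $r<p$, choose a finite $p'\in[r,p]$ with $\alpha>d/p'$. The ball $B^\alpha_{pq}(H)$ lies in a ball of $B^\alpha_{p'q}$, and $\|\cdot\|_r\le\|\cdot\|_{p'}$. So we can replace both $p$ and $r$ by $p'$, in \eqref{tail} and in what follows, and the rate is still $\epsilon_n$.

The levels below $j_0$ contribute $O(2^{j_0d/2}\epsilon_n)$ to $\|U\|_\infty$, by \eqref{low}. For $j_0\le j<j_1$, \eqref{dantzig} gives $|u_\lambda|\lesssim\sqrt{t/n}+R_\lambda$, and $2^{j_1d/2}\sqrt{t/n}\lesssim\epsilon_n$. Let $W=\sum_{j=j_1}^J\Env v_j$. Then \eqref{syn}, \eqref{R} and \eqref{dec} yield
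\[
\|U\|_{r,\bar\mu}\lesssim2^{j_0d/2}\epsilon_n+\|W\|_{r,\bar\mu}+J\|U_{>J}\|_{r,\bar\mu}+\|U\|_{r,\bar\mu}\sum_{j=j_0}^J\delta_j .
\]
The last sum is at most $\sum_{j\ge j_0}\varpi(2^{-j})+O(1/\log n)$. For a sufficiently large $j_0$, independent of $r$, the last term can therefore be absorbed on the left. In view of \eqref{tail} and $\epsilon_n\lesssim\epsilon_{n,r}$, it remains to show that $\|W\|_{r,\bar\mu}\lesssim_r\epsilon_{n,r}$.

Put $\tau=\sqrt{\log n/n}$. By \eqref{dec}, for every finite $r'$,
\[
\|v_j\|_p\lesssim2^{-j(\alpha+d/2-d/p)},\qquad\|v_j\|_\infty\lesssim\tau,\qquad\|v_j\|_{r'}\lesssim_{r'}N_j^{1/r'}n^{-1/2}.
\]

Suppose first that $r<r^*$, and let $2^{j^*(2\alpha+d)}\asymp n$. Since $p/r>d/(2\alpha+d)$, we can choose a finite $r'>r$ so that $1/r=\vartheta/p+(1-\vartheta)/r'$ with $\vartheta>d/(2\alpha+d)$. By \eqref{syn} and H\"older's inequality,
\[
\|\Env v_j\|_{r,\bar\mu}\lesssim_r2^{jd/2}n^{-1/2}\min\{1,2^{-\vartheta(\alpha+d/2)(j-j^*)}\}.
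\]
These bounds decay geometrically on both sides of $j^*$. Their sum is $\lesssim_r2^{j^*d/2}n^{-1/2}\asymp\epsilon_n$.

Suppose next that $r>r^*$ or $r=\infty$, and let $2^{-\bar j(\alpha+d/2-d/p)}\asymp\tau$. We use $\|v_j\|_r\le\|v_j\|_p^{p/r}\|v_j\|_\infty^{1-p/r}$ for $j\le\bar j$, and $\|v_j\|_r\le\|v_j\|_p$ for $j>\bar j$. With $p/r=r^*/r=0$ when $r=\infty$, this gives
\[
\|W\|_{r,\bar\mu}\lesssim\sum_{j\le\bar j}\tau^{1-p/r}2^{jd(1-r^*/r)/2}+\sum_{j>\bar j}2^{-j(\alpha-d/p+d/r)}\lesssim_r2^{\bar jd(1/2-1/r)}\tau\asymp\epsilon_{n,r}.
\]

Finally let $r=r^*<\infty$. Here we sum over the levels pointwise, as in \citet{KP}. Put $W_j=\sum_{\lambda\in\Lambda_j}v_\lambda\omega_\lambda$, so that $W_j\lesssim\tau$, and let $S=\max_j2^{jd/2}\tau(W_j/\tau)^{p/r}$. With $b_j=2^{jd/2}\tau$, and because $r>p$,
\[
W=\sum_j2^{jd/2}W_j\lesssim\sum_jb_j\min\{1,(S/b_j)^{r/p}\}\lesssim S .
\]
Now $d(r/2-1)=p(\alpha+d/2-d/p)$. Therefore
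\[
\int W^rd\bar\mu\lesssim\tau^{r-p}\sum_j2^{jdr/2}\int W_j^p\,d\bar\mu\lesssim\tau^{r-p}\sum_{j\le J}2^{jd(r/2-1)}\|\theta_{0j}\|_p^p\lesssim\tau^{r-p}J^{(1-p/q)_+}.
\]
The right side is of order $\epsilon_{n,r}^r$, since $1-p/r=2\alpha/(2\alpha+d)$. No event discarded in the proof depends on $r$, so the theorem follows.
\end{proof}

\begin{remark}
The third bound in \eqref{dec} is only a remainder. The first two are both needed. On the level $j^*$ of a H\"older function, the first bound allows an error of order $\sqrt{\log n/n}$ in one coefficient, which is too large for the supremum norm. The second bound, with $r=\infty$, excludes such an error. The posterior thus carries out automatically the truncation that \citet{SH} built into his estimator.
\end{remark}

\begin{remark}
The pointwise posterior median $\hat w$ attains all the rates \eqref{rates} simultaneously, in probability. Let $\mathcal W$ be the set on which all the bounds of Theorem~\ref{t2} hold, and suppose that $\Pi(\mathcal W\mid X)\ge3/4$. For each $z$, the functions $w\in\mathcal W$ with $|w(z)-w_0(z)|\ge|\hat w(z)-w_0(z)|$ have posterior mass at least $1/4$. Fubini's theorem then gives $\|\hat w-w_0\|_r\le4M_r\epsilon_{n,r}$ for every $r$.
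\end{remark}

The rates \eqref{rates} are familiar from wavelet theory \citep{DJKP96,DJKP97}. We prove the lower bound by the standard method, in order to cover our models and the boundary case. A posterior draw is a randomized estimator, so the bound applies to every prior.

\begin{theorem}\label{t3}
Suppose that $\sum_iK(f_{i,w},f_{i,w'})\lesssim n\|w-w'\|_{2,G_n}^2$ for $w,w'\in B^\alpha_{pq}(H)$, where $G_n$ is as in (A2). For each $r\in[1,\infty]$ there is a $c_r>0$ such that, for all large $n$, every possibly randomized estimator $\hat w$ satisfies
\[
\sup_{w_0\in B^\alpha_{pq}(H)}\mathrm P_{w_0}(\|\hat w-w_0\|_r\ge c_r\epsilon_{n,r})\ge1/3 .
\]
\end{theorem}

\begin{proof}
Let $x$ be the array of coefficients of a function $g$. By \eqref{basis}, $\|g\|_1\gtrsim2^{-jd/2}\|x_j\|_1$ and $\|g\|_\infty\gtrsim\sup_j2^{jd/2}\|x_j\|_\infty$. Interpolating between the latter bound and Bessel's inequality gives
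\[
\|g\|_r^r\gtrsim_r\sum_j2^{jd(r/2-1)}\|x_j\|_r^r,\qquad2\le r<\infty .
\]

Take disjoint cells $\Gamma$, each a subset of one level $j\le J$ with $|\Gamma|\ge8$. Take $b>0$ with $nb^2\le c'\log|\Gamma|$ for all cells. Independently in each cell, set one uniformly chosen coefficient equal to $b$, and set all other coefficients to zero. By \eqref{syn}, $\|\psi_\lambda\|_{2,G_n}\lesssim1$ on these levels. Apply Fano's inequality in one cell, conditionally on the others. If $c'$ is small, the largest coefficient of $\hat w$ in that cell is misplaced with probability at least $1/2$. In that case some coefficient in the cell has error at least $b/2$. Consequently, for any positive weights on the cells, the cells with such an error carry at least a quarter of the total weight with probability at least $1/3$.

We now choose the cells. Let $j^*$, $\bar j$ and $\tau$ be as in Step 8, and let $c$ be a small constant. In each case below, all the resulting functions lie in $B^\alpha_{pq}(H)$.

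If $r<r^*$, take $\lfloor N_{j^*}/8\rfloor$ cells of size $8$ on level $j^*$, and $b=cn^{-1/2}$. The $L_1$-error is then $\gtrsim2^{j^*d/2}b\asymp\epsilon_n$.

If $r>r^*$ or $r=\infty$, take the single cell $\Lambda_{\bar j}$ and $b=c\tau$. The $L_r$-error is $\gtrsim_r2^{\bar jd(1/2-1/r)}\tau\asymp\epsilon_{n,r}$. The same choice settles the case $r=r^*$, $q\le p$.

If $r=r^*<\infty$ and $q>p$, take $b=c\tau$ and use the levels in the middle third of $[j^*,\bar j]$. Their number is of order $\log n$. On level $j$ take
\[
k_j=\big\lfloor\tau^{-p}2^{-jd(r/2-1)}(\log n)^{-p/q}\big\rfloor
\]
cells of size $\lfloor N_j/k_j\rfloor$. Both $k_j$ and $N_j/k_j$ exceed a fixed positive power of $n$. With the weights $2^{jd(r/2-1)}$, the $r$-th power of the error is $\gtrsim\tau^r\sum_jk_j2^{jd(r/2-1)}\asymp\tau^{r-p}(\log n)^{1-p/q}$, as required.
\end{proof}

\section{Density estimation}\label{s3}

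Let $X_1,\ldots,X_n$ be i.i.d.\ with density $f_w=e^w/\int e^w$ on $\Omega$. For identifiability, we take the functions of level $0$ to be orthogonal to the constants. Then every $w_\theta$ has integral zero.

\begin{corollary}\label{c1}
Let $f_0=f_{w_0}$ with $w_0\in B^\alpha_{pq}(H)$ and $\alpha>d/p$. Under the digit prior, the posterior contracts at $f_0$ at the rate $\epsilon_{n,r}$ in $L_r$, simultaneously for all $1\le r\le\infty$ and uniformly over the ball. These rates are minimax.
\end{corollary}

\begin{proof}
The density $f_0$ is H\"older continuous and bounded away from zero and infinity, uniformly over the ball. Put $u=w-w_0$. Then $\log(f_w/f_0)=u-c$, where $c=\log\int e^uf_0$ and $|c|\le\|u\|_\infty$. If $\|u\|_\infty\lesssim1$, a Taylor expansion shows that $K(f_0,f_w)$ and $V(f_0,f_w)$ are $\lesssim\|u\|_2^2$. This gives (A1) and the hypothesis of Theorem~\ref{t3}, with $G_n$ the Lebesgue measure.

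Since $|e^{x/2}-1|\gtrsim|x|/(1+|x|)$ and $\int u=0$,
\[
d_H(f_w,f_0)\gtrsim\frac{\|u-c\|_2}{1+2\|u\|_\infty}\ge\frac{\|u\|_2}{1+2\|u\|_\infty}.
\]
This is (A2). For (A3), note that
\[
\frac{\Delta_n(u,h)}n=-\int_0^1\!\!\int_0^1\Big\{\int uh\,g_{ss'}-\int ug_{ss'}\int hg_{ss'}\Big\}\,ds\,ds',\qquad g_{ss'}=f_{w_0+su+s'h}.
\]
If $\|u\|_\infty,\|h\|_\infty\le\delta\le1$, then $g_{ss'}=f_0(1+O(\delta))$. So (A3) holds with $I=f_0$ and $d\nu_n=d\mu_n=f_0\,dz$.

Theorem~\ref{t2} now applies, and $\|f_w-f_0\|_r\lesssim\|u\|_r$ when $\|u\|_\infty\le1$. For the lower bound, take any estimator of $f_0$. Truncate it to a compact subinterval of $(0,\infty)$ containing the ranges of all the $f_0$, take the logarithm, and subtract the integral. The result estimates $w_0$ with $L_r$-error at most a constant multiple of the original one, so Theorem~\ref{t3} applies.
\end{proof}

In particular, the supremum norm rate is exact for every H\"older exponent $\alpha>0$. The additional factor $\log n$ in the rate of \citet{Na} for $\alpha\le1/2$ is therefore avoidable with a log-density prior.

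\section{Regression models}\label{s4}

Suppose that, given a covariate $Z_i\in\Omega$, the response $Y_i$ has density $f(\cdot\mid w(Z_i))$. Here $\{f(\cdot\mid\eta):\eta\in\mathbb R\}$ is a known family. Let $l(y,\eta)=\log f(y\mid\eta)$, and let dots denote derivatives in $\eta$. We assume the following for each compact interval $\mathcal K$.
\begin{enumerate}
\item[(R1)] There is a function $F$ with $|\ddot l(y,\eta)|+|\dddot l(y,\eta)|\le F(y)$ for $\eta\in\mathcal K$, and $\sup_{\eta\in\mathcal K}\E_\eta e^{cF(Y)}<\infty$ for some $c>0$. The information $\iota(\eta)=-\E_\eta\ddot l(Y,\eta)$ is positive and Lipschitz on $\mathcal K$.
\item[(R2)] For $\eta,\eta'\in\mathcal K$, the divergences $K$ and $V$ between $f(\cdot\mid\eta)$ and $f(\cdot\mid\eta')$ are $\lesssim|\eta-\eta'|^2$. For $\eta\in\mathcal K$ and all $\eta'\in\mathbb R$, their squared Hellinger distance is $\gtrsim1\wedge|\eta-\eta'|^2$.
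\end{enumerate}

Let $g$ be a density on $\Omega$ that is bounded away from zero and has a Dini modulus of continuity. We allow two kinds of design. In the first, the $Z_i$ are i.i.d.\ with density $g$, and $G_n$ denotes their common law. In the second, the $Z_i$ are fixed, and their empirical measure $G_n$ satisfies
\[
\Big|G_n(Q)-\int_Qg\Big|\lesssim\frac{|Q|}{\log^2n},\qquad Q\in\mathcal Q_n,
\]
for some $a\ge6$. Regular grids satisfy this with $g=1$ and $a=\max(6,2d)$. The density $g$ need not be known.

\begin{corollary}\label{c2}
Assume (R1), (R2) and either of the two designs. Let $w_0\in B^\alpha_{pq}(H)$ with $\alpha>d/p$. Under the digit prior, the posterior contracts at $w_0$ at the rate $\epsilon_{n,r}$ in $L_r$, simultaneously for all $1\le r\le\infty$ and uniformly over the ball. These rates are minimax.
\end{corollary}

\begin{proof}
Let $\mathcal K$ contain the range of $w_0+u$ for all $w_0$ in the ball and all $\|u\|_\infty\le2$. Integrating (R2) with respect to $G_n$ gives (A1), (A2) and the hypothesis of Theorem~\ref{t3}.

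For (A3), put $I=\iota(w_0)g$ and
\[
\nu_n=-\frac1n\sum_{i=1}^n\ddot l(Y_i,w_0(Z_i))\,\delta_{Z_i},\qquad\mu_n=\frac1n\sum_{i=1}^nF(Y_i)\,\delta_{Z_i},
\]
where $\delta_z$ is the point mass at $z$. We have
\[
\Delta_n(u,h)=\sum_{i=1}^nu(Z_i)h(Z_i)\int_0^1\!\!\int_0^1\ddot l\big(Y_i,(w_0+su+s'h)(Z_i)\big)\,ds\,ds' .
\]
So (R1) gives $|n^{-1}\Delta_n(u,h)+\int uh\,d\nu_n|\le2\delta\int|uh|\,d\mu_n$.

Next, $\E_0\mu_n(Q)\lesssim|Q|$, and $\E_0\nu_n(Q)=\int_Q\iota(w_0)\,dG_n$. The latter differs from $\int_QI$ by $O(|Q|/\log^2n)$, because $\iota(w_0)$ is H\"older continuous. Take $a\ge6$ in the random design as well. By Bernstein's inequality, the probability that $\nu_n(Q)$ or $\mu_n(Q)$ deviates from its mean by more than $|Q|/\log^2n$ is at most
\[
4\exp(-c'n|Q|/\log^4n)\le4\exp(-c'\log^2n)
\]
for some $c'>0$. A union bound over the at most $n$ cubes proves (A3). Theorems~\ref{t2} and~\ref{t3} complete the proof.
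\end{proof}

\begin{example}[Gaussian regression]
For $Y\sim N(\eta,\sigma^2)$ with known $\sigma$, we have $\ddot l=-\sigma^{-2}$ and $d_H^2=2(1-e^{-(\eta-\eta')^2/(8\sigma^2)})$, so (R1) and (R2) hold. The white noise model is covered directly by Theorem~\ref{t2}. There $\Delta_n(u,h)=-n\int uh$, and (A1)--(A3) hold with $I=1$ and Lebesgue measure.
\end{example}

\begin{example}[Binary and Poisson regression]
Let $Y$ be Bernoulli with a logit or probit link, or Poisson with mean $e^\eta$. Then $F$ can be taken constant, and the information is smooth and positive. The Hellinger distance is locally equivalent to $|\eta-\eta'|$ and increases as $\eta'$ moves away from $\eta$. Hence (R1) and (R2) hold. The inverse links are locally Lipschitz, so the same rates hold for the success probability and for the Poisson mean.
\end{example}

\begin{remark}
Step 1 of the proof of Theorem~\ref{t2} does not use (A3). By \eqref{l2rate}, the exact $L_2$-rate $\epsilon_n$ therefore holds for every random design whose density is bounded away from zero and infinity, without any continuity.
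\end{remark}

\appendix
\section*{Appendix: Ternary expansions}

The following lemma collects the properties of $L$ used above. Part (c) uses level-dependent rounding, as in the coding of Besov balls by \citet{BM00}.

\begin{lemma}\label{l2}
\begin{itemize}
\item[(a)] $\sum_{\theta\in\Theta}e^{-L(\theta)}<\infty$.
\item[(b)] Let $\theta\in\Theta$. Let $h$ be supported on $\Lambda_j$, with all its nonzero entries equal to $\pm3^{-m}$ for one $m\ge1$. If all entries of $\theta_j$ and $\theta_j+h_j$ lie in $(-1/2,1/2)$, then $L(\theta+h)\le L(\theta)+L(h)$.
\item[(c)] If $w_0\in B^\alpha_{pq}(H)$ and $\alpha>d/p$, there is a $\theta\in\Theta$ with $\|w_\theta-w_0\|_\infty\lesssim\epsilon_n$, $\|\theta\|_*\lesssim1$ and $L(\theta)\lesssim n\epsilon_n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $1\le k\le N_j$,
\[
\binom{N_j}k2^ke^{-\varphi_j(k)}\le\Big(\frac{2k}{e^3N_j}\Big)^k\le\frac k{N_j}\Big(\frac2{e^3}\Big)^k .
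\]
An element of $\Theta$ is determined by its digits. So the sum in (a) is at most
\[
\prod_{j,m}\{1+CN_j^{-1}(2+|m|)^{-2}\}<\infty .
\]

(b) We perform the addition with carries, from position $m$ down to position $1$. Let $T_m$ be the support of $h$. For $i<m$, let $T_i$ be the set of coordinates at which a carry enters position $i$. Let $S_i$ and $S_i'$ be the sets of coordinates in $\Lambda_j$ with a nonzero $i$-th digit before and after the addition. Then
\[
S_i'\subset S_i\cup T_i,\qquad T_{i-1}\subset S_i\cap T_i .
\]
Numbers in $(-1/2,1/2)$ have no nonzero digit in a position $i\le0$, so $T_0$ is empty. The function $c_{ji}$ is increasing and concave, and $c_{j,i-1}\le c_{ji}$ for $i\ge1$. Hence
\[
c_{ji}(|S_i'|)+c_{j,i-1}(|T_{i-1}|)\le c_{ji}(|S_i\cup T_i|)+c_{ji}(|S_i\cap T_i|)\le c_{ji}(|S_i|)+c_{ji}(|T_i|).
\]
Summing over $1\le i\le m$ gives $L(\theta+h)-L(\theta)\le c_{jm}(|T_m|)=L(h)$.

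(c) We may assume that $p<\infty$, by replacing an infinite $p$ with a large finite one. Fix $0<\gamma<\alpha-d/p$, and let $2^{j^*(2\alpha+d)}\asymp n$. Choose powers $b_j$ of $3$ with
\[
b_j\asymp\epsilon_n2^{-jd/2-\gamma|j-j^*|}.
\]
For $\lambda\in\Lambda_j$, let $\theta_\lambda$ be a multiple of $b_j$ nearest to $\theta_{0\lambda}$. Then $\|w_\theta-w_0\|_\infty\lesssim\sum_j2^{jd/2}b_j\lesssim\epsilon_n$. Also $|\theta_\lambda|\le2|\theta_{0\lambda}|$, so $\|\theta\|_*\lesssim1$.

The nonzero digits on level $j$ have place values $3^ib_j$ with $i\ge0$. Such a digit requires $|\theta_{0\lambda}|>3^ib_j/4$. Since $\|\theta_{0j}\|_\infty\lesssim2^{-j(\alpha+d/2-d/p)}$ and $\gamma<\alpha-d/p$, this forces $i,j\lesssim\log n$. Thus $\theta\in\Theta$, and the terms $2\log(2+|m|)$ contribute $O(\log^3n)$ to $L(\theta)$.

By Markov's inequality, the number $k$ of nonzero digits with place value $3^ib_j$ on level $j$ satisfies
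\[
k/N_j\lesssim\min\{1,x_j3^{-ip}\},\qquad x_j=2^{p\alpha(j^*-j)+p\gamma|j-j^*|}.
\]
Choose $\sigma<1$ with $\sigma p(\alpha-\gamma)>d$. Using $\varphi_j(k)\lesssim N_j(k/N_j)^\sigma$ and summing over $i$ and $j$, we obtain
\[
L(\theta)\lesssim\log^3n+\sum_{j\le j^*}2^{jd}(1+j^*-j)+\sum_{j>j^*}2^{jd-\sigma p(\alpha-\gamma)(j-j^*)}\lesssim2^{j^*d}\asymp n\epsilon_n^2 .\qedhere
\]
\end{proof}

\end{document}
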